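\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\tX}{\widetilde X}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Uniform Brody hyperbolicity for families with singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Brody hyperbolicity of moduli of varieties of general type persists when singular fibers are allowed, provided that each of them is approached to a sufficiently high order. This order depends only on the dimension of the fibers. Holomorphic disks with the same property satisfy a Schwarz lemma on the whole compactified moduli space. For stable curves of any genus, order $7$ suffices and order $6$ does not.
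\end{abstract}
\maketitle

\section{Introduction}

This paper concerns holomorphic curves in the moduli stack $\cS$ of stable varieties of dimension $n\ge1$ and fixed volume. These are the projective varieties with semi-log canonical (slc) singularities and ample canonical class. The stack $\cS$ is proper and Deligne--Mumford, and its coarse space $S$ is projective \cite{Kol23}. A \emph{stable family} over a Riemann surface $B$ is the pull-back of the universal family by a holomorphic map $B\to\cS$. We call it \emph{constant} if the moduli map $\gamma\colon B\to S$ is constant.

\subsection{Families of varieties of general type}
Popa, Taji and Wu \cite[Thm.~1.1]{PTW} proved that the base of a smooth family of polarized minimal manifolds of general type with quasi-finite moduli map contains no entire curve. Lefschetz pencils show that this fails once arbitrary singular fibers are admitted. We measure a degeneration by the order to which its singularities persist.

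\begin{definition}
Let $f\colon X\to B$ be a stable family, and $t$ a coordinate centered at a point of $B$. A \emph{model} near this point is a locally stable family $f'\colon(X',D')\to B'$ over a neighborhood (see \S\ref{ss:setup}), with $D'$ reduced or empty, which is bimeromorphic to $X$ over $B'$ in such a way that
\[
f_*\omega_{X/B'}^{[k]}\subseteq f'_*\big(\omega_{X'/B'}^{[k]}(kD')\big)\qquad\text{for all }k\ge2 .
\]
The family has \emph{thickness at least $M$} at the point if some model is \emph{locally trivial modulo $t^M$}. This means that, locally on $X'$, the reduction of $(X',D')$ modulo $t^M$ is isomorphic over $\CC[t]/(t^M)$ to the constant deformation of the central fiber.
\end{definition}

The family $X$ is a model of itself. So is any smooth or semistable family with relative canonical model $X$. The basic example of thickness at least $M$ is $x_0\cdots x_k=t^a$ with $a\ge M$. Every stable family acquires thickness at least $M$ at a given point after a base change of order $M$. Outside a discrete subset of $B$ the condition holds for all $M$, since a log resolution is a locally trivial model there.

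\begin{theorem}\label{thm:main}
For every $n$ there is an integer $M(n)$, independent of the volume, with the following properties.
\begin{enumerate}
\item A stable family of $n$-folds over $\CC$ which has thickness at least $M(n)$ at every point is constant.
\item Given a projective embedding of $S$, there is a constant $C$ such that the moduli map of every such family over the unit disk $\DD$ satisfies
\[
|\gamma'(t)|_{\rm FS}\le\frac{C}{1-|t|^2}.
\]
\end{enumerate}
\end{theorem}

There may be infinitely many singular fibers, their local monodromy may be infinite, and the curve may lie entirely in the boundary. The first statement has an explicit form.

\begin{theorem}\label{thm:explicit}
Suppose that for one fiber $F$ of a stable family of $n$-folds over $\CC$, and some $r\ge2$, the sections of $\omega_F^{[r]}$ define a generically finite map on every component of $F$. If the thickness is everywhere at least $2n\big((n+1)r+1\big)+2$, then the family is constant.
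\end{theorem}

If $F$ is the canonical model of a minimal manifold, one can take $r=n^2+n+2$ by \cite{EKL}. In terms of base spaces, Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:base}
Let $\gamma\colon\CC\to Y$ be a holomorphic map to an algebraic variety.
\begin{enumerate}
\item Suppose that $Y$ carries a stable family of $n$-folds with quasi-finite moduli map. If $\gamma$ is ramified to order at least $M(n)$ at each point whose fiber is singular, then $\gamma$ is constant.
\item Suppose that $Y$ is smooth, $D$ is a simple normal crossing divisor, and $X\to Y$ is a projective family of relative dimension $n$, smooth with fibers of general type outside $D$, and semistable along $D$. If $\gamma(\CC)\not\subseteq D$, and every intersection of $\gamma$ with a component of $D$ has multiplicity at least $M(n)$, then the fibers over $\gamma(\CC)\smallsetminus D$ are birational to each other.
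\end{enumerate}
\end{corollary}

Here semistable means that the family is locally given by $y_i=\prod_{j\in I_i}x_j$ for disjoint sets $I_i$, with $|I_i|=1$ unless $y_i=0$ is a component of $D$. The theorem of \cite{PTW} is the case of Theorem~\ref{thm:main}(1) in which there is a smooth model at every point.

For canonically polarized manifolds, Brody hyperbolicity is due to Viehweg and Zuo \cite{VZ}, and Kobayashi hyperbolicity of effectively parametrized bases to To and Yeung \cite{TY}; see also \cite{Sch,BPW}. Deng \cite{Deng} extended the first result to manifolds with semiample canonical bundle, and the second to minimal manifolds of general type. The big Picard theorem was proved in \cite{DLSZ}. For singular fibers, Park \cite{Park} showed that the bases of certain Whitney equisingular families are of log general type, and Shentu \cite{She} proved Brody hyperbolicity over strata admitting a simultaneous log resolution. In all of these results the fibers do not degenerate along the base.

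The study of entire curves which meet the boundary with high multiplicity goes back to Nadel \cite{Nad}; for variations of Hodge structure see \cite{BB}. The closest earlier result is due to Sun \cite[Thm.~C]{Sun}. For a smooth family with semiample canonical bundle and quasi-finite moduli map, he showed that a sufficiently ramified nonconstant entire curve in a compactification of the base lies in the boundary. His threshold depends on the family and on the compactification. Ours depends only on $n$.

\subsection{Families of curves}
When $n=1$ we determine the best threshold.

\begin{theorem}\label{thm:curves}
Let $g\ge2$. A family of stable curves of genus $g$ over $\CC$ is constant if each of its nodes has local equation $xy=0$, or $xy=t^a$ with $a\ge7$. For every $g$, this is false with $6$ in place of $7$.
\end{theorem}

Consider, for instance, a projective variety which is finite over $\overline{\mathcal M}_g$, and on which the smoothing parameter of each node is locally an $a$-th power with $a\ge7$. By Theorem~\ref{thm:curves} and Brody's theorem, it is Kobayashi hyperbolic.

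Taking products with a fixed variety shows that $M(n)\ge7$ for all $n$. We do not know the best value for $n\ge2$. Our method also gives no uniform threshold for fibers which are not of general type.

\subsection{Outline of the argument}
As in \cite{VZ,PTW}, we take a root of a pluricanonical form and iterate the Higgs field of the resulting variation of Hodge structure. The iterates normally have poles at the singular fibers, and the task is to remove these poles.

(1) At a point of thickness at least $M$, the Kodaira--Spencer class has a representative with a pole of order only $2/(M-1)$ along a Jacobian ideal. This is shown in \S\ref{ss:lift}, using the Cramer's rule argument familiar from Tougeron's implicit function theorem. For a different treatment of Kodaira--Spencer maps of singular families, see \cite{KT}.

(2) Wronskians of $r$-canonical forms vanish along the same ideal, and their degree depends only on $n$ and $r$. If $M$ is large compared with this degree, their zeros cancel the poles (\S\ref{ss:estimate}). Wronskians come from a nef bundle on $\cS$, so no positivity is lost by using them. For curves, their use goes back to Arakelov \cite{Ara}. A value of $r$ depending only on $n$ is provided by \cite{HMX}.

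(3) In \S\ref{s:hyp} we conclude by an Ahlfors--Schwarz argument, based on the chain of curvature inequalities used in \cite{Sch,TY,BPW,Deng}. A uniform bound for fiber integrals, needed there, is proved in the Appendix.

\section{Hodge-theoretic estimates near a singular fiber}

\subsection{Set-up}\label{ss:setup}
Let $\Delta$ be a disk with coordinate $t$, which we shrink freely, and let $\Delta^*=\Delta\smallsetminus\{0\}$. The letter $C$ denotes various constants. Let $f\colon(X,D)\to\Delta$ be \emph{locally stable} of relative dimension $n$, with $D$ reduced. Thus $f$ is flat and projective, and $(X,D+X_t)$ is slc for all $t$. By inversion of adjunction, stable families have this property; see \cite[\S2.1]{Kol23}, and \cite{Fuj24} for the analytic case. Write $\omega=\omega_{X/\Delta}(D)$, and choose $q$ such that $\omega^{[q]}$ is invertible.

A local generator of $\omega^{[q]}$ defines an index one cover $X^\sharp\to X$ with group $\mu_q$. It is \'etale where $\omega$ is invertible, and so outside a subset meeting $X_0$ in codimension at least $2$. It is again locally stable. In particular $X^\sharp_0$ is reduced and $S_2$. On $X^\sharp$ the reflexive pull-back of $\omega$ has a generator $e$. Define the ideal $\cI$ by
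\[
\cI\cdot e=\operatorname{Im}\big(\Omega^n_{X^\sharp/\Delta}\to\cO_{X^\sharp}\cdot e\big).
\]
The ideals $\cI^q\cap\cO_X$ glue to an ideal $\cJ$ on $X$. Since $\cI$ is generated by eigenfunctions for $\mu_q$, the ideals $\cJ\cO_{X^\sharp}$ and $\cI^q$ have the same integral closure. Note that $\cJ$ vanishes along $D$ and along the non-normal locus. We fix a continuous function $j\colon X\to[0,1]$ which is locally comparable to the maximum of the absolute values of generators of $\cI$.

By a \emph{resolution} we mean a projective bimeromorphic morphism $\tX\to X$ from a possibly disconnected manifold, together with a reduced simple normal crossing divisor $E$. We require $E$ to contain the exceptional locus and the preimages of $X_0$, of $D$ and of the non-normal locus. We may assume that $(\tX,E)$ is log smooth over $\Delta^*$. Let $\sigma_E$ and $\sigma_h$ be the canonical sections of $E$ and of its horizontal part $E_h$, measured with smooth metrics.

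Fix a hermitian metric on $T_{\tX}(-\log E)$. We write $|\cdot|_{\log}$ for the induced norms of tensors restricted to the fibers over $\Delta^*$. Let $\tom=\omega_{\tX}(E)\otimes(dt/t)^{-1}$ be the relative log canonical bundle. Since $(X,D+X_0)$ is slc, we have
\begin{equation}\label{eq:lc}
|e|_{\log}\le C .
\end{equation}
Hence sections of $\omega^{[k]}$ pull back to holomorphic sections of $\tom^k$.

\subsection{Lifting vector fields}\label{ss:lift}
We say that $(X,D)$ has a \emph{lift of order $b$} if on some resolution there is a $C^\infty$ section $v$ of $T_{\tX}(-\log E)$ over $\Delta^*$ such that
\[
dt(v)=1\qquad\text{and}\qquad|\dbar v|_{\log}\le C\,j^{-b}.
\]
For curves, such a lift can be written down.

\begin{lemma}\label{lem:node}
Let $X\to\Delta$ be a family of nodal curves with smooth general fiber, and let $D=0$. If all nodes have the form $xy=t^a$ with $a\ge M$, then there is a lift of order $2/M$.
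\end{lemma}

\begin{proof}
Near a node we may take $j^2=|x|^2+|y|^2$. Put
\[
v=\partial_t+a\,t^{a-1}\,\frac{\bar y\,\partial_x+\bar x\,\partial_y}{|x|^2+|y|^2}.
\]
This field is tangent to $X$ and smooth away from the node. On a curve, the norm of $\dbar v$ does not depend on the metric. We have $v(\log x)=a|y|^2/(tj^2)$, and differentiating along the fiber gives $|\dbar v|=2a\,u^2/|t|$ with $u=|t|^a/j^2\le1$. Therefore
\[
|\dbar v|\le 2a\,u^{1/a}/|t|=2a\,j^{-2/a}.
\]
It remains to glue these fields to smooth lifts of $\partial_t$ on the smooth locus of $f$, using a partition of unity which is constant near the nodes.
\end{proof}

\begin{proposition}\label{prop:lift}
If $(X,D)$ is locally trivial modulo $t^M$, with $M\ge2$, then it has a lift of order $2/(M-1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: meromorphic lifts.} Fix a local trivialization modulo $t^M$. \'Etale covers extend uniquely to nilpotent thickenings, and $\cO_{X^\sharp}/(t^M)$ is $S_2$. It follows that $X^\sharp$, its $\mu_q$-action and the line bundle $\cO_{X^\sharp}\cdot e$ are constant modulo $t^M$. Hence so is $\cI$. Differentiation with respect to $t$ in this trivialization is a derivation
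\[
\xi\colon\cO_{X^\sharp}\to\cO_{X^\sharp}/(t^{M-1}),
\]
which maps $\cI$ into the image of $\cI$.

Choose eigenfunctions $x_1,x_2,\dots$ which are constant modulo $t^M$ and which, together with $t$, embed $X^\sharp$ locally. For a set $I$ of $n$ indices, write $dx_I=J_I\,e$ as relative forms. The $J_I$ generate $\cI$. Where $J_I\ne0$, define
\[
\xi_I(a)=\frac{c_I(a)}{J_I},\qquad\text{where}\quad da\wedge dx_I=c_I(a)\,dt\wedge e .
\]
This is a $\mu_q$-invariant derivation with $\xi_I(t)=1$. The function $c_I(a)$ is holomorphic on $X^\sharp$ whenever $a$ is.

Away from $D$ and from the singularities of the fibers, contract the identity defining $c_I(a)$ with $\xi$. Since $\xi(x_i)=0$, we obtain $c_I(a)\equiv J_I\,\xi(a)$ modulo $t^{M-1}$. This congruence holds everywhere, because $X^\sharp$ is flat over $\Delta$ and $X_0^\sharp$ is reduced. Consequently
\begin{equation}\label{eq:approx}
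\xi_I(\cO_{X^\sharp})\subseteq\cO_{X^\sharp}+\frac{t^{M-1}}{J_I}\cO_{X^\sharp},
\qquad
\xi_I(\cI)\subseteq\cI+\frac{t^{M-1}}{J_I}\cO_{X^\sharp}.
\end{equation}

\emph{Step 2: the resolution.} The blow-up of $X^\sharp$ along $\cI\cdot(\cI^2,t^{M-1})$ contains the charts with coordinate rings
\[
A_I=\cO_{X^\sharp}\big[\cI/J_I,\ t^{M-1}/J_I^2\big].
\]
We call these charts \emph{thick}. By \eqref{eq:approx}, $\xi_I$ maps $\cO_{X^\sharp}$ into $A_I$ and $\cI$ into $\cI A_I$. By the quotient rule, a derivation which has these two properties and maps $t$ into $tA_I$ preserves both $A_I$ and the ideal $t\cI A_I$. This applies to $t\xi_I$. On overlaps of thick charts it also applies to the difference of any two of the fields $\xi_I$, even when they come from different trivializations.

These holomorphic vector fields lift to the normalization of the blow-up, and descend to its quotient by $\mu_q$. The quotients glue to the normalized blow-up $\widehat X$ of $X$ along $\cJ\cdot(\cJ^2,t^{q(M-1)})$. Let $(\tX,E)$ be a log resolution of $(\widehat X,t\cJ\cO_{\widehat X})$ which is functorial for local isomorphisms \cite{Wlo}. The local flows of our vector fields preserve the ideal $t\cJ\cO_{\widehat X}$, so they lift to $\tX$ and preserve $E$. Thus, over the thick charts, the fields $t\xi_I$ and all differences of the fields $\xi_I$ are holomorphic sections of $T_{\tX}(-\log E)$.

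\emph{Step 3: gluing.} Consider a point of $\tX_0$ which lies over no thick chart. Near it, $t^{q(M-1)}$ generates $(\cJ^2,t^{q(M-1)})$, so $j^2\le C|t|^{M-1}$. Since $t$ is locally a monomial, there is a holomorphic logarithmic field $\zeta$ near this point with $\zeta(t)=t$. We use $\zeta/t$ as a lift of $\partial_t$ there.

We now have a finite open cover of $\tX$, and lifts $v_\alpha$ of $\partial_t$ such that every $tv_\alpha$ is holomorphic and logarithmic. For a partition of unity $\chi_\alpha$, put $v=\sum\chi_\alpha v_\alpha$. Locally
\[
\dbar v=\sum\dbar\chi_\alpha\otimes(v_\alpha-v_\beta).
\]
Where only thick charts contribute, this is bounded. Elsewhere its norm is at most $C|t|^{-1}\le Cj^{-2/(M-1)}$.
\end{proof}

\subsection{Wronskians}
Fix $r\ge1$, and set
\[
N=(n+1)r+1,\qquad G=\textstyle\bigwedge^{n+1}f_*\omega^{[r]}.
\]
The Wronskian of sections $s_0,\dots,s_n$ of $\omega^{[r]}$ is
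\[
W=s_0^{n+1}\,d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0).
\]
If $s_i=g_i\varepsilon$ in a local frame $\varepsilon$, then
\begin{equation}\label{eq:wr}
W=\varepsilon^{n+1}\sum_i(-1)^ig_i\,dg_0\wedge\dots\wedge\widehat{dg_i}\wedge\dots\wedge dg_n .
\end{equation}
We obtain a morphism $G\to f_*\omega^{[N]}$, compatible with base change and with bimeromorphic maps. For $k\ge1$ and $m\ge kN$, it induces a morphism
\[
\cW_{k,m}:=\Sym^kG\otimes f_*\omega^{[m-kN]}\longrightarrow f_*\omega^{[m]}.
\]
We use the same letter for a section of $\cW_{k,m}$ and for its image.

\begin{lemma}\label{lem:wr}
On any resolution, a section $w$ of $\cW_{k,m}$ satisfies
\[
|w|_{\log}\le C\min(j,|\sigma_h|)^k .
\]
\end{lemma}

\begin{proof}
It suffices to treat a single Wronskian $W$. Formula \eqref{eq:wr} on $X^\sharp$ gives $W\in\cI\cdot e^N$. Hence $|W|_{\log}\le Cj$ by \eqref{eq:lc}.

Now apply \eqref{eq:wr} on $\tX$, with $\varepsilon$ a frame of $\tom^r$. The sum is a holomorphic $n$-form. It has no poles along $E_h$, so as a section of $\tom$ it is divisible by $\sigma_h$.
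\end{proof}

\subsection{Branched coverings and the main estimate}\label{ss:estimate}
Let $p\ge1$ and $d=pn$. A section $s$ of $\cW_{k,m}^{\otimes p}$ defines a relative $m$-canonical form on the fiber power $X^p$. We assume that this form is not zero, and we discard the components on which it vanishes identically.

Extracting an $m$-th root of $s$ and resolving singularities gives a projective family $Z\to\Delta$, smooth over $\Delta^*$. By Lemma~\ref{lem:wr}, the logarithmic form $s^{1/m}$ vanishes along the preimages of $E_h$. It is therefore a holomorphic $d$-form on $Z_t$, and defines a section $u_0$ of the top Hodge bundle of the primitive cohomology of degree $d$. Let $\theta$ be the Higgs field evaluated on $\partial_t$, and put
\[
u_l=\theta^lu_0,\qquad h_l(t)=\frac1m\Big|\int_{Z_t}u_l\wedge\overline{u_l}\,\Big|\qquad(0\le l\le d).
\]
Up to the factor $1/m$, these are the squared Hodge norms, and $h_0=\int_{X^p_t}|s|^{2/m}$. They depend only on the bimeromorphic class of $(X^p,s)$. They can also be computed on any generically finite cover of $Z_t$, after dividing by its degree.

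\begin{proposition}\label{prop:nopole}
Suppose that $(X,D)$ has a lift of order $b$, and that $k/m>nb$. Then $h_l(t)=O(|t|^{-\delta})$ for all $l$ and all $\delta>0$.
\end{proposition}

\begin{proof}
We first find Dolbeault representatives of the $u_l$. Over $\Delta^*$, the fiber power $\tX^p$ is log smooth and carries the lift $\mathbf v=(v,\dots,v)$ of $\partial_t$. We have $\dbar\mathbf v=\mu_1+\dots+\mu_p$, where $\mu_i$ is $\dbar v$ on the $i$-th factor. Define multivalued logarithmic forms by
\[
\beta_0=\iota_{\mathbf v}(dt\wedge s^{1/m}),\qquad\beta_{l+1}=\iota_{\mathbf v}\dbar\beta_l .
\]
By induction, $\iota_{\mathbf v}\beta_l=0$ and $dt\wedge\dbar\beta_l=0$. Hence
\begin{equation}\label{eq:beta}
\dbar\beta_l=dt\wedge\beta_{l+1},\qquad
\beta_l=\pm(\iota_{\mu_1}+\dots+\iota_{\mu_p})^l\beta_0 .
\end{equation}

We may assume that $Z$ maps to $\tX^p$, and that the preimages of $E_h$ form a normal crossing divisor on $Z$. Each $\beta_l$ is a logarithmic form with $C^\infty$ coefficients, multiplied by a holomorphic function on $Z$ which vanishes on this divisor. So $\beta_l$ is a $C^\infty$ form on $Z$ over $\Delta^*$. The Higgs field is the connecting homomorphism of
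\[
0\to dt\wedge\Omega^{\bullet-1}_{Z/\Delta^*}\to\Omega_Z^\bullet\to\Omega^\bullet_{Z/\Delta^*}\to0 .
\]
The first identity in \eqref{eq:beta} therefore shows that $\beta_l|_{Z_t}$ represents $\pm u_l$.

On a fiber, the operators $\iota_{\mu_i}$ commute and satisfy $\iota_{\mu_i}^{n+1}=0$. Set $\epsilon=k/m-nb>0$. At a point $(z_1,\dots,z_p)$ of $\tX_t^p$, the second identity and Lemma~\ref{lem:wr} give
\begin{equation}\label{eq:bound}
|\beta_l|_{\log}\le C\prod_i j(z_i)^{-nb}\min\big(j(z_i),|\sigma_h(z_i)|\big)^{k/m}
\le C\prod_i|\sigma_h(z_i)|^{\epsilon}.
\end{equation}

To pass to Hodge norms we need a K\"ahler metric. Let $\eta$ be a K\"ahler form on $\tX$, and let $\sigma_\alpha$ be the canonical sections of the components of $E$. Take $\delta\le\epsilon/n$ with $1/\delta$ a positive integer. For small $c>0$, the conical form
\[
\eta_\delta=\eta+c\sum_\alpha\sqrt{-1}\,\partial\dbar|\sigma_\alpha|^{2\delta}
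\]
dominates a positive multiple of $|\sigma_E|^{2\delta}$ times the logarithmic metric. Give $\tX_t^p$ the product metric. Every term of $\beta_l$ has total degree $n$ in each factor, and $|t|\,|\sigma_h|\le C|\sigma_E|$. By \eqref{eq:bound}, the pointwise norm of $\beta_l$ in this metric is at most $C|t|^{-d\delta}$.

Choose a smooth projective generically finite cover $Z'$ of $Z_t$ on which the pull-back of each component of $E_h$, from each factor, is divisible by $1/\delta$. The product metric pulls back to a $C^\infty$ closed semipositive form on $Z'$. Its volume, divided by the degree of the cover, is determined by the class of $\eta$ and is independent of $t$. Add a small K\"ahler form to it, and call the result $\eta'$. This does not increase the pointwise norm of $\beta_l$. Since harmonic forms minimize the $L^2$ norm in their Dolbeault class,
\[
\Big|\int_{Z'}u_l\wedge\overline{u_l}\,\Big|\le C(d)\int_{Z'}|\beta_l|^2_{\eta'}\,(\eta')^d .
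\]
Letting the added form tend to zero, we find $h_l(t)\le C|t|^{-2d\delta}$. Here $\delta$ can be taken arbitrarily small.
\end{proof}

\section{Hyperbolicity of thick families}\label{s:hyp}

\subsection{An Ahlfors--Schwarz lemma}
Write $L=\partial^2/\partial t\,\partial\bar t$, and let $\langle\psi\rangle$ denote the mean of a function $\psi$ over the circle $|t|=1/2$.

\begin{lemma}\label{lem:schwarz}
Consider a polarized variation of Hodge structure of types $(d,0),\dots,(0,d)$, defined in a neighborhood of $\overline\DD$ outside a finite set $\Sigma$. Let $u_0\ne0$ be a holomorphic section of the top Hodge bundle, and let $h_l=|\theta^lu_0|^2$. Suppose that $h_l=O(|t-t_0|^{-\delta})$ for all $l$, all $t_0\in\Sigma$ and all $\delta>0$. If $\psi$ is a smooth subharmonic function with $h_0e^\psi\le1$, then
\[
\limsup_{t\to0}\log h_0(t)+\langle\psi\rangle\le C(d).
\]
\end{lemma}

\begin{proof}
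Put $u_l=\theta^lu_0$. Where $u_l\ne0$, Griffiths' curvature formula \cite{Gri} gives
\[
L\log h_l\ge\big(|\theta^*u_l|^2-|\theta u_l|^2\big)/h_l .
\]
Since $|\theta^*u_l|\,|u_{l-1}|\ge h_l$, this implies
\begin{equation}\label{eq:chain}
L\log h_l\ge\frac{h_l}{h_{l-1}}-\frac{h_{l+1}}{h_l}.
\end{equation}
Here $h_{d+1}=0$, and the first term is absent when $l=0$.

Let $\rho=(1-|t|^2)^{-2}$, so that $L\log\rho=2\rho$. Let $P$ be a polynomial with zero set $\Sigma$ and $|P|\le1$ on $\DD$. For $\delta>0$, put
\[
R_l=h_l\,e^\psi\rho^{-l}|P|^\delta,\qquad B_l=\sup_{\DD\smallsetminus\Sigma}R_l .
\]
For $l\ge1$, the function $R_l$ tends to $0$ at $\Sigma$ and at $\partial\DD$. If $B_l>0$, it therefore attains its maximum, and at that point \eqref{eq:chain} yields
\[
\frac{B_l}{B_{l-1}}\le\frac{R_l}{R_{l-1}}\le2l+\frac{R_{l+1}}{R_l}\le2l+\frac{B_{l+1}}{B_l}.
\]
By descending induction, $B_l\le d(d+1)B_{l-1}$. Also $B_0\le1$. Letting $\delta\to0$, we obtain
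\begin{equation}\label{eq:hl}
h_l\le\big(d(d+1)\rho\big)^le^{-\psi}.
\end{equation}

Now set $\Phi=\max_l\log h_l$. At a point where this maximum is attained by the index $l$, we have $L\log h_l\ge-1$ by \eqref{eq:chain}. So at each point of $\DD\smallsetminus\Sigma$ where it is finite, the continuous function $\Phi+|t|^2$ is touched from below by a smooth function with nonnegative Laplacian at that point. It is therefore subharmonic, and by \eqref{eq:hl} it extends subharmonically across $\Sigma$. The sub-mean value inequality and \eqref{eq:hl} give
\[
\limsup_{t\to0}\log h_0(t)\le\langle\Phi\rangle+\tfrac14\le C(d)-\langle\psi\rangle .\qedhere
\]
\end{proof}

\subsection{Sections on the moduli stack}
Let $f$ now be the universal family over $\cS$, with its reduced structure, and let $\omega$ be its relative canonical sheaf. We use the following known results.

\begin{itemize}
\item[(a)] For $r\ge2$, and for $r=n=1$, the sheaf $f_*\omega^{[r]}$ is locally free and commutes with base change \cite{Kol23,Fuj14}. It is nef \cite{Fuj18}.
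\item[(b)] For $q$ sufficiently large and divisible, a power of $\lambda=\det f_*\omega^{[q]}$ descends to an ample line bundle on $S$ \cite{Kol90,Fuj18}.
\item[(c)] There is an integer $m_n$ such that $|m_n(K_F+D)|$ is birational for every projective log canonical pair $(F,D)$ of dimension $n$, with $D$ reduced and $K_F+D$ big \cite[Thm.~1.3]{HMX}.
\end{itemize}

Fix $q$ as in (b), and let $p$ be the rank of $f_*\omega^{[q]}$. Embed $S$ by a very ample line bundle $\cO(1)$ corresponding to a power of $\lambda$. Any two projective embeddings of $S$ give comparable metrics, so it is enough to treat this one.

We write $X_y$ for the stable variety corresponding to $y\in S$. We call $y$ \emph{$r$-good} if the sections of $\omega_{X_y}^{[r]}$ define a generically finite map on every component of $X_y$. Equivalently, on every component some Wronskian of these sections is nonzero.

\begin{lemma}\label{lem:good}
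Every point of $S$ is $r_n$-good, where $r_n=(n+2)m_n+1$.
\end{lemma}

\begin{proof}
Let $F$ be a component of the normalization of $X_y$, with conductor $D$. By (c), the sections of $m_n(K_F+D)$ have a nonzero Wronskian $W$. By \eqref{eq:wr}, it vanishes along $D$ as a section of $((n+1)m_n+1)(K_F+D)$.

Multiplying the sections of $m_n(K_F+D)$ by $W$, we obtain sections of $r_n(K_F+D)$ which define a birational map and vanish along the conductor. Extended by zero on the other components, they descend to $X_y$. Indeed, this can be checked in codimension one, where $X_y$ is nodal.
\end{proof}

\begin{lemma}\label{lem:sections}
Let $r$ be as in {\rm(a)}, let $y$ be $r$-good, and let $\epsilon<1/N$. Then there are positive integers $k,m,a$ with $k/m>\epsilon$, and a section
\[
s\in H^0\big(\cS,\cW_{k,m}^{\otimes p}\otimes\cO(-a)\big)
\]
which does not vanish identically on $X_y^p$.
\end{lemma}

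\begin{proof}
We use Viehweg's fiber product trick \cite{Vie}. The determinant defines a section $\Theta$ of $(f_*\omega^{[q]})^{\otimes p}\otimes\lambda^{-1}$, which is not identically zero on $X_y^p$. Choose smooth points $z_1,\dots,z_p$ of $X_y$ such that $\Theta(z_1,\dots,z_p)\ne0$, and such that some Wronskian is nonzero at each $z_i$. Evaluation at $z_i$ then defines a point of the bundle $\PP(G)$ of one-dimensional quotients of $G$.

By (a), $G$ is nef. So $\cO_{\PP(G)}(1)+c\lambda$ is ample on the coarse space of $\PP(G)$, for every rational $c>0$. For $k$ sufficiently large and divisible, and $l=ck$, there is thus a section $w$ of $\Sym^kG\otimes\lambda^l$ which vanishes at none of the $z_i$. Put
\[
s=w^{\otimes p}\cdot\Theta^{(p+1)l},\qquad m=kN+(p+1)lq .
\]
This is a section of $\cW_{k,m}^{\otimes p}\otimes\lambda^{-l}$, and it is nonzero at $(z_1,\dots,z_p)$. We may assume that $\lambda^l=\cO(a)$. Finally, $k/m$ tends to $1/N$ as $c\to0$.
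\end{proof}

For a section $s$ as in the lemma, define a function on $S$ by
\[
\|s\|(y)=\int_{X_y^p}|s|^{2/m},
\]
using the Fubini--Study metric on $\cO(-a)$. It is lower semicontinuous, by Fatou's lemma on the smooth locus of $f$. It is bounded by Proposition~\ref{prop:bounded} in the Appendix.

\subsection{Families of varieties of general type}
All the results of the introduction rest on the following estimate.

\begin{proposition}\label{prop:disk}
Let $r$ be as in {\rm(a)}, let $y$ be $r$-good, and let $b<1/(nN)$. There are a neighborhood $U$ of $y$ and a constant $C$ with the following property. If a stable family over $\DD$ has near each point a model with a lift of order $b$, and if $\gamma(0)\in U$, then $|\gamma'(0)|_{\rm FS}\le C$. (For $r=1$, the model is to be the family itself.)

In particular, a stable family over $\CC$ with such models is constant if its moduli map passes through $y$.
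\end{proposition}

\begin{proof}
Take $s$ from Lemma~\ref{lem:sections} with $\epsilon=nb$, and scale it so that $\|s\|\le1$. Choose $U$ and $c>0$ such that $\|s\|\ge c$ on $U$. After rescaling the disk slightly, we may assume that the family is defined in a neighborhood of $\overline\DD$.

Write $\gamma=[g]$, where $g$ is a holomorphic vector without zeros. It trivializes $\gamma^*\cO(-1)$, and so turns $s$ into a section of $\cW_{k,m}^{\otimes p}$ over the disk. The construction of \S\ref{ss:estimate} gives a polarized variation of Hodge structure outside a finite set $\Sigma$, together with functions $h_l$. We have
\[
h_0\,e^\psi=\|s\|\circ\gamma\le1,\qquad\text{where}\quad\psi=\frac am\log|g|^2 .
\]
Near a point of $\Sigma$, the $h_l$ can be computed on the given model, on which $s$ again comes from $\cW_{k,m}^{\otimes p}$. By Proposition~\ref{prop:nopole}, the hypotheses of Lemma~\ref{lem:schwarz} hold. That lemma gives
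\[
\langle\psi\rangle-\psi(0)\le C(d)-\log c .
\]

After a unitary change of coordinates and a rescaling, $g=(g_0,t\tilde g)$ with $g_0(0)=1$. Then $|\tilde g(0)|=|\gamma'(0)|_{\rm FS}$. The function $\log(|g_0|^2+\frac14|\tilde g|^2)$ is subharmonic, and it equals $\log|g|^2$ on the circle $|t|=1/2$. Therefore
\[
\frac am\log\Big(1+\tfrac14|\gamma'(0)|^2_{\rm FS}\Big)\le\langle\psi\rangle-\psi(0),
\]
and the bound follows.

For a family over $\CC$, apply the bound to $t\mapsto\gamma(t_0+Rt)$ and let $R\to\infty$. This shows that $\gamma'$ vanishes on the nonempty open set $\gamma^{-1}(U)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}]
Suppose that the thickness is at least $2nN+2$. By Proposition~\ref{prop:lift}, there are models with lifts of order $b=2/(2nN+1)<1/(nN)$. So Proposition~\ref{prop:disk} gives Theorem~\ref{thm:explicit}.

Now set
\[
M(n)=2n\big((n+1)r_n+1\big)+2 .
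\]
By Lemma~\ref{lem:good}, Theorem~\ref{thm:main}(1) is a special case of Theorem~\ref{thm:explicit}. Since $S$ is compact, it is covered by finitely many of the neighborhoods $U$ of Proposition~\ref{prop:disk}. This bounds $|\gamma'(0)|_{\rm FS}$ uniformly. Composing with automorphisms of $\DD$ gives (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:base}]
A smooth morphism is locally trivial modulo every power of $t$. In (1), at each remaining point the map $\gamma$ is constant modulo $t^{M(n)}$, and hence so is the pulled-back family. Theorem~\ref{thm:main} shows that $\gamma(\CC)$ lies in a fiber of the moduli map, which is finite.

In (2), the relative canonical model of $X\to Y$ is a stable family \cite{Kar,BCHM}. By invariance of plurigenera \cite{Siu}, its fibers outside $D$ are the canonical models of the fibers of $X$. After pulling back to $\CC$, it has $X\times_Y\CC$ as a model. Locally, this model is a fiber product of a smooth family and of families $\prod_{j\in I_i}x_j=t^{a_i}$ with $a_i\ge M(n)$. It is thus locally trivial modulo $t^{M(n)}$, and Theorem~\ref{thm:main} applies.
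\end{proof}

In the setting of \cite[Thm.~1.1]{PTW}, Theorem~\ref{thm:main} shows that the canonical model is constant along an entire curve in the base. A canonical model has finitely many minimal models \cite{BCHM}, and each of them has countably many polarizations up to numerical equivalence. The curve therefore has countable image, and is constant.

\subsection{Families of curves}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Suppose first that the general fiber is smooth. A smooth curve of genus at least $2$ is $1$-good, and for $r=n=1$ we have $N=3$. Lemma~\ref{lem:node} provides lifts of order $2/7<1/3$. By Proposition~\ref{prop:disk}, the family is constant.

In general, the nodes with equation $xy=0$ form a finite \'etale cover of $\CC$, hence a union of sections. Normalizing along them gives families of stable pointed curves with smooth general fiber, all of whose nodes have $a\ge7$. It suffices to prove that each of these families is constant.

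When one forgets marked points and stabilizes, the exponent of each remaining node is a sum of exponents of the original nodes. So the condition $a\ge7$ is preserved. We use Nevanlinna's ramification theorem: if a nonconstant meromorphic function on $\CC$ takes the distinct values $c_i$ only with multiplicities at least $e_i$, then $\sum(1-1/e_i)\le2$.

In genus at least $2$, the underlying family without marked points is constant by the first case. It is therefore trivial, and the marked points are entire curves in a hyperbolic curve. So they are constant.

In genus $0$, the cross-ratio of any four marked points takes the values $0,1,\infty$ with multiplicities at least $7$. Since $3\cdot\frac67>2$, it is constant.

In genus $1$, the $j$-invariant takes the values $0,1728,\infty$ with multiplicities at least $3,2,7$. Since $\frac23+\frac12+\frac67>2$, it is constant. Take the first marked point as the origin. Each of the other marked points is then an entire curve in a fixed elliptic curve, and meets the origin only with multiplicities at least $7$. Its lift to the universal cover takes all lattice values with such multiplicities, and so is constant.

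It remains to give the example. The modular curve $X(6)$ has genus $1$. It carries a generalized elliptic curve with nonconstant $j$-invariant, all of whose singular fibers are of type $I_6$. In the associated family of stable one-pointed curves, every node has equation $xy=t^6$. Attach a fixed smooth curve of genus $g-1$ at the marked point, and pull back along the universal covering $\CC\to X(6)$. The result is a nonconstant family of stable curves of genus $g$, whose nodes all have the form $xy=0$ or $xy=t^6$.
\end{proof}

\section{Appendix: Boundedness of fiber integrals}

The integral of a pluricanonical form may tend to infinity as the fiber degenerates. We check that this does not happen for the forms used above.

\begin{proposition}\label{prop:bounded}
Let $k\ge1$, and let $s$ be a section of $\cW_{k,m}^{\otimes p}\otimes\cO(-a)$ on $\cS$. Then $\|s\|$ is bounded on $S$.
\end{proposition}

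\begin{proof}
By Chow's lemma, $\cS$ is covered by the images of finitely many projective varieties $T$. Let $f\colon X\to T$ be the stable family over one of them. By lower semicontinuity, it is enough to bound $\|s\|$ on a dense open subset of $T$.

Locally on $T$, the section $s$ is a finite sum of tensor products of sections $w$ of $\cW_{k,m}$. By Fubini's theorem, it suffices to bound the fiber integrals of $|w|^{2/m}$ locally uniformly. We may do this on each irreducible component of $X$ separately.

By weak toroidalization \cite{AK,ADK}, the morphism from this component to $T$ is birationally dominated by a toroidal morphism $\tilde f\colon(\tX,E)\to(\widetilde T,D)$ of smooth projective simple normal crossing pairs. We can require $E$ to contain the preimage of the locus where $f$ is not smooth. Put
\[
\tom=\omega_{\tX}(E)\otimes\tilde f^*\omega_{\widetilde T}(D)^{-1}.
\]
The base change $X\times_T\widetilde T$, with the preimage of $D$ as boundary, is slc \cite[\S4.6]{Kol23}. Hence sections of $\omega^{[l]}_{X/T}$ pull back to sections of $\tom^l$ with no poles along $E$. They have no poles outside $E$ either, since they are pulled back from the smooth locus of $f$ there.

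Locally, $\tilde f$ is the restriction of a dominant monomial map between affine spaces to a bounded open set, with coordinates $z_i$. The bundle $\tom$ has a torus-invariant generator $\nu$. For a set $I$ of $n$ indices, we have $dz_I=c_Iz_I\,\nu$ on the fibers, where $z_I=\prod_{i\in I}z_i$ and $c_I$ is a constant. By \eqref{eq:wr}, the coefficient of every Wronskian with respect to $\nu^N$ lies in the ideal generated by the $z_I$ with $c_I\ne0$. As measures on the fibers, we therefore have
\[
|w|^{2/m}\le C\sum_{c_I\ne0}|z_I|^{2k/m}\,\Big|\frac{dz_I}{z_I}\Big|^2 .
\]

When $c_I\ne0$, the coordinates $(z_i)_{i\in I}$ together with $\tilde f$ define an isogeny of tori. So the projection of a general fiber to these coordinates has bounded degree. Since $|z_I|^{2k/m-2}$ is integrable on bounded subsets of $\CC^n$, each term has uniformly bounded fiber integrals. The proposition follows by compactness.
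\end{proof}

\end{document}
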